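\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amscd, mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\def\kk{{\mathbf k}}
\def\La{\Lambda}
\def\rd{\mathfrak{r}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\bR{{\mathbf R}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cW{{\mathcal W}}
\def\mF{{\mathsf F}}
\def\wt{\widetilde}
\def\lto{\longrightarrow}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Spec{\operatorname{Spec}}
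\def\Vect{\operatorname{Vect}}
\def\rk{\operatorname{rk}}
\def\md{\mathrm{mod}\text{--}}
\def\prf{\mathcal{P}\!\mathit{erf}\text{--}}
\def\prfdg{\mathscr{P}\!\mathit{erf}\text{--}}

\title[A short proof of Orlov's realization theorem]{Finite dimensional algebras, vector bundles, and a short proof of Orlov's realization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The aim of this paper is to give an elementary proof of a theorem of D.~Orlov: the perfect complexes over a basic finite dimensional algebra can be embedded in the perfect complexes on a tower of projective bundles, so that each projective module becomes a vector bundle whose rank is the dimension of the module. The proof is a single induction on the dimension of the algebra, and its step is one pushout of sheaves. It uses neither the Auslander construction, nor quasi-hereditary algebras, nor gluing of differential graded categories. For an algebra of dimension $d$ the resulting variety has dimension $d(d-1).$
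\end{abstract}

\maketitle

\section*{Introduction}

A vector bundle $\cE$ without higher self-extensions on a smooth projective scheme $X$ generates a subcategory of the category of perfect complexes $\prf X,$ and this subcategory depends only on the finite dimensional algebra $\La=\End_X(\cE).$ It is the category $\prf\La$ of perfect complexes of $\La$-modules. In the language of noncommutative geometry, the pair $(X,\cE)$ provides a geometric realization of $\La.$ One would like to know which algebras arise in this way.

The answers known to us are due to D.~Orlov. In the paper \cite[Th.~5.3]{O_glue} every finite dimensional algebra with separable semisimple part was realized by a perfect complex in place of a vector bundle. Vector bundles were obtained in \cite{O_q} for algebras of directed quivers with relations, and the general question was raised there. It was settled in \cite[Th.~5.7]{O_alg} for all basic algebras over any field, and hence for all algebras over an algebraically closed field. That theorem also says that for basic $\La$ one can take $X$ to be a tower of projective bundles and $\cE$ to have rank $\dim_{\kk}\La.$ The later papers \cite{O_dg, RS} extend the realization by perfect complexes to certain differential graded (DG) algebras.

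The proof in \cite{O_alg} first replaces $\La$ by a larger algebra $\Gamma$ given by the Auslander construction \cite{Au}. It then shows that $\Gamma$ is quasi-hereditary and has a further property, called being well-formed. Finally, well-formed quasi-hereditary algebras are realized by successive gluings of DG categories, with a sufficiently positive line bundle carried along the induction.

Here we prove the same theorem without any auxiliary algebra (see Theorem \ref{main}). A basic algebra $\La$ has a two-sided ideal $I$ of dimension one, and we pass directly from $\La/I$ to $\La.$ For this to work we attach a vector bundle $V(M)$ to every module $M,$ projective or not. The functor $V$ is not required to be exact, and the only Ext groups we keep track of are those from the single bundle $V(\La).$ The main point is that such a functor extends from $\La/I$-modules to $\La$-modules by an explicit pushout, after which the five lemma completes the step. The intermediate results of \cite{O_alg} on quasi-hereditary algebras are thus bypassed rather than reproved.

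Several of the ideas are Orlov's. The geometric construction of Section \ref{prelim} is a variant of the one in \cite[Prop.~2.5]{O_q} and \cite[Prop.~5.2]{O_alg}: one makes a morphism of bundles injective by adding an orthogonal summand to the target, projectivizes the cokernel, and forms an extension of the tautological line bundle. Our change is to take the orthogonal summand from an extra factor $\PP^1.$ This removes all positivity conditions and makes $\dim X$ explicit. An induction with a functor defined on all modules appears in \cite{O_q}, where the algebras are directed and the functor is exact. A functor like ours can also be extracted from the finished construction of \cite{O_alg}, and the use of a chain of quotients of $\La$ goes back to \cite{Au}. What is new is the direct construction of the functor in Proposition \ref{step}. No result of these papers is used in the proofs.

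\section{Preliminaries on projective bundles}\label{prelim}

\subsection{Towers of projective bundles}

We work over an arbitrary field $\kk.$ Let $\cF$ be a vector bundle of rank $n\ge 2$ on a smooth projective variety $Y,$ and let $r:\PP(\cF)\to Y$ be the bundle of lines in $\cF.$ It carries the tautological sequence
\[
0\lto \cL\lto r^*\cF\lto \cQ\lto 0,\qquad \cL=\cO_{\PP(\cF)}(-1).
\]
One has $\bR r_*\cO\cong\cO_Y,$ $\bR r_*\cL=0,$ and $\bR r_*\cL^{\vee}\cong\cF^{\vee}$ through the canonical map \cite[III, Th.~5.1 and Ex.~8.4]{Ha}. The dual of the tautological sequence then gives $\bR r_*\cQ^{\vee}=0.$ By the projection formula, for all vector bundles $\cG,\cH$ on $Y$ we get
\begin{equation}\label{standard}
\Ext^*(\cG,\cH)\stackrel{\sim}{\to}\Ext^*(r^*\cG,r^*\cH),\quad
\Ext^*(r^*\cG,\cL)=0,\quad
\Ext^*(\cQ,r^*\cG)=0.
\end{equation}

A {\sf tower of projective bundles}, or just a {\sf tower}, is a scheme obtained from $\Spec\kk$ by finitely many such projectivizations. A tower $X$ is a smooth projective variety, and $H^*(X,\cO_X)=\kk$ by the first formula in (\ref{standard}). It also has a full exceptional collection. This follows from the projective bundle theorem \cite{Blow} (see \cite{BS} for an arbitrary base): if $(E_1,\dots,E_l)$ is a full exceptional collection on $Y,$ then the objects $r^*E_i\otimes\cL^{-j}$ with $0\le j<n,$ ordered first by $j$ and then by $i,$ form one on $\PP(\cF).$

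\subsection{An extension attached to a morphism of vector bundles}

All the geometry that we need is contained in the next lemma.

\begin{lemma}\label{geom}
Let $\phi:\cJ\to\cA$ be any morphism between nonzero vector bundles on a tower $X.$ Then there are a tower $\wt X$ of dimension $\dim X+\rk\cJ+\rk\cA,$ a morphism $p:\wt X\to X,$ an exact sequence
\begin{equation}\label{ext}
0\lto p^*\cJ\lto\cE\stackrel{\lambda}{\lto}\cL\lto 0
\end{equation}
with $\cL$ a line bundle, and a morphism $\pi:\cE\to p^*\cA$ extending $p^*\phi,$ such that
\begin{itemize}
\item[(a)] $\Hom(\cE,\cL)=\kk\lambda,$ and $\Ext^i(\cE,\cL)=0$ for $i>0;$
\item[(b)] for every vector bundle $\cG$ on $X$ and every $i\ge 0$ the map
\[
\Ext^i(\cA,\cG)\lto\Ext^i(\cE,p^*\cG),\qquad g\longmapsto p^*(g)\circ\pi,
\]
is bijective.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s: Y=X\times\PP^1\to X$ be the projection. Denote by $\cO(1)$ the pullback of $\cO_{\PP^1}(1)$ to $Y,$ and by $t_0,t_1$ its sections given by the homogeneous coordinates. Since $t_0$ and $t_1$ have no common zeros, the morphism
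\[
(s^*\phi,\,t_0,\,t_1):\ s^*\cJ\lto \cW:=s^*\cA\oplus\bigl(s^*\cJ\otimes\cO(1)\bigr)^{\oplus 2}
\]
is injective on every fibre. Its cokernel $\cF$ is therefore a vector bundle of rank $\rk\cJ+\rk\cA\ge 2.$ The tower $\wt X=\PP(\cF)$ has the stated dimension. Let $r,\cL,\cQ$ be as above, and put $p=s\circ r.$ Define $\cE\subset r^*\cW$ to be the preimage of $\cL\subset r^*\cF,$ and let $\pi$ be the restriction to $\cE$ of the projection $r^*\cW\to p^*\cA.$ This gives the sequence (\ref{ext}), the morphism $\pi$ extends $p^*\phi,$ and $r^*\cW/\cE\cong\cQ.$

By (\ref{standard}) we have $\Ext^*(p^*\cJ,\cL)=0.$ Hence composition with $\lambda$ is an isomorphism from $\Ext^*(\cL,\cL)=H^*(\wt X,\cO_{\wt X})=\kk$ to $\Ext^*(\cE,\cL).$ This proves (a).

The map in (b) is the composition
\begin{multline*}
\Ext^i(\cA,\cG)\lto\Ext^i(s^*\cA,s^*\cG)\lto\Ext^i(\cW,s^*\cG)\\
\lto\Ext^i(r^*\cW,p^*\cG)\lto\Ext^i(\cE,p^*\cG).
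\end{multline*}
The first and third arrows are bijective by the first formula in (\ref{standard}). The second one is bijective by the K\"unneth formula, because $H^*(\PP^1,\cO(-1))=0.$ The fourth one is bijective because $\Ext^*(\cQ,p^*\cG)=0,$ again by (\ref{standard}).
\end{proof}

\section{Geometric realizations of basic algebras}

\subsection{Functors from modules to vector bundles}

Let $\La$ be a nonzero finite dimensional $\kk$-algebra. We write $\md\La$ for the category of finite dimensional right $\La$-modules and $\Vect X$ for the category of vector bundles on $X,$ with all morphisms of $\cO_X$-modules. For an element $m$ of a module $M,$ let $h_m:\La\to M$ be the homomorphism $a\mapsto ma.$

\begin{definition}
A $\kk$-linear functor $V:\md\La\to\Vect X$ has {\sf property (R)} if for every module $M$
\begin{itemize}
\item[(R1)] $\rk V(M)=\dim_{\kk}M;$
\item[(R2)] the map $M\to\Hom(V(\La),V(M)),$ $m\mapsto V(h_m),$ is bijective, and\\ $\Ext^i(V(\La),V(M))=0$ for $i>0.$
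\end{itemize}
\end{definition}

Functors with this property can be lifted through a one-dimensional ideal.

\begin{proposition}\label{step}
Let $I\subsetneq\La$ be a two-sided ideal of dimension one, and put $A=\La/I.$ Suppose that $X$ is a tower and $V:\md A\to\Vect X$ has property {\rm (R)}. Then there are a tower $\wt X$ of dimension $\dim X+2\dim_{\kk}A$ and a functor $\wt V:\md\La\to\Vect\wt X$ with property {\rm (R)}.
\end{proposition}

\begin{proof}
For a $\La$-module $M$ consider the submodule
\[
M'=\{m\in M\mid mI=0\}.
\]
It is an $A$-module, and every homomorphism $f:M\to N$ restricts to a homomorphism $f':M'\to N'.$ Put $J=\La'.$ If $x$ spans $I,$ then $J$ is the kernel of the map $\La\to I,$ $a\mapsto ax.$ So $\La=\kk\cdot 1\oplus J$ as a vector space, and $\dim_{\kk}J=\dim_{\kk}A.$ Let $q:\La\to A$ be the projection and $q':J\to A$ its restriction. Every $m\in M$ gives a homomorphism $h'_m:J\to M'.$ If $m\in M',$ there is also the homomorphism $g_m:A\to M',$ $a\mapsto ma,$ and
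\begin{equation}\label{compat}
h'_m=g_m\circ q'\qquad\text{for } m\in M'.
\end{equation}

Apply Lemma \ref{geom} to the morphism $V(q'):V(J)\to V(A).$ By (R1) the resulting tower $\wt X$ has the stated dimension. Writing $U$ for the functor $p^*\circ V:\md A\to\Vect\wt X,$ we have
\[
0\lto U(J)\lto\cE\stackrel{\lambda}{\lto}\cL\lto 0,\qquad
\pi:\cE\lto U(A),\qquad \pi|_{U(J)}=U(q').
\]

Let us construct $\wt V(M).$ In the rest of the proof tensor products are over $\kk.$ The kernel $\cK(M)$ of the surjection $M\otimes\cE\to (M/M')\otimes\cL$ is the sum of the subsheaves $M'\otimes\cE$ and $M\otimes U(J),$ and their intersection is $M'\otimes U(J).$ (To see this, choose a linear complement to $M'$ in $M.$) As $U$ is $\kk$-linear, we can define morphisms on local sections by
\begin{align*}
M'\otimes\cE&\lto U(M'), & m\otimes e&\longmapsto U(g_m)(\pi(e)),\\
M\otimes U(J)&\lto U(M'), & m\otimes u&\longmapsto U(h'_m)(u).
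\end{align*}
They agree on $M'\otimes U(J)$ by (\ref{compat}), so together they define a morphism $\mu:\cK(M)\to U(M').$ Let $\wt V(M)$ be the pushout along $\mu$:
\begin{equation}\label{pushout}
\begin{CD}
0@>>>\cK(M)@>>>M\otimes\cE@>>>(M/M')\otimes\cL@>>>0\\
@. @V{\mu}VV @V{\theta}VV @| @.\\
0@>>>U(M')@>>>\wt V(M)@>>>(M/M')\otimes\cL@>>>0.
\end{CD}
\end{equation}
The bottom row is exact, so $\wt V(M)$ is a vector bundle of rank $\dim_{\kk}M'+\dim_{\kk}M/M'=\dim_{\kk}M.$ For a homomorphism $f:M\to N$ we have $g_{f(m)}=f'\circ g_m$ when $m\in M',$ and $h'_{f(m)}=f'\circ h'_m$ for all $m\in M.$ Hence $\mu$ is natural in $M.$ It follows that $\wt V$ is a $\kk$-linear functor satisfying (R1), and that $\theta$ is natural in $M.$

It remains to check (R2). For $m\in M$ define $\theta_m:\cE\to\wt V(M)$ by $e\mapsto\theta(m\otimes e).$ Take first $M=\La$ and $m=1.$ Since $h'_1$ is the identity of $J,$ the morphism $\theta_1$ is the identity on the subsheaves $U(J).$ On the quotients it induces the isomorphism $\cL\to(\La/J)\otimes\cL$ given by the class of $1.$ So $\theta_1:\cE\to\wt V(\La)$ is an isomorphism. Moreover, $\wt V(h_m)\circ\theta_1=\theta_m$ for any $M$ and $m\in M,$ by naturality of $\theta.$ Thus we have to show that $\Ext^i(\cE,\wt V(M))=0$ for $i>0,$ and that $m\mapsto\theta_m$ is a bijection from $M$ to $\Hom(\cE,\wt V(M)).$

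Let $i>0.$ The group $\Ext^i(\cE,U(M'))\cong\Ext^i(V(A),V(M'))$ vanishes by Lemma \ref{geom}(b) and (R2) for $V,$ and $\Ext^i(\cE,\cL)$ vanishes by Lemma \ref{geom}(a). The bottom row of (\ref{pushout}) now gives $\Ext^i(\cE,\wt V(M))=0.$ From (\ref{pushout}) we also get a commutative diagram with exact rows
\[
\minCDarrowwidth14pt
\begin{CD}
0@>>>M'@>>>M@>>>M/M'@>>>0\\
@. @VVV @VVV @VVV @.\\
0@>>>\Hom(\cE,U(M'))@>>>\Hom(\cE,\wt V(M))@>>>(M/M')\otimes\Hom(\cE,\cL)@>>>0,
\end{CD}
\]
whose vertical arrows are $m\mapsto U(g_m)\circ\pi,$ $m\mapsto\theta_m,$ and $\overline m\mapsto\overline m\otimes\lambda.$ The left one is bijective by (R2) for $V$ and Lemma \ref{geom}(b). The right one is bijective by Lemma \ref{geom}(a). By the five lemma, so is the middle one.
\end{proof}

\subsection{The realization theorem}

Let $\rd$ be the Jacobson radical of $\La.$ As in \cite{O_alg}, the algebra $\La$ is called {\sf basic} if $\La/\rd\cong\kk\times\cdots\times\kk.$ For the DG category $\prfdg\La$ we take the bounded complexes of finitely generated projective $\La$-modules. For $\prfdg X$ we take the perfect complexes in the DG quotient \cite{Dr} of the complexes of $\cO_X$-modules by the acyclic ones. These are the standard enhancements of $\prf\La$ and $\prf X.$ The quasi-functor in the theorem will simply be a DG functor between them.

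\begin{theorem}[{Orlov \cite[Th.~5.7]{O_alg}}]\label{main}
For every basic finite dimensional algebra $\La$ over a field $\kk$ one can find a smooth projective scheme $X$ and a quasi-functor $\mF:\prfdg\La\to\prfdg X$ with these properties:
\begin{enumerate}
\item[1)] its homotopy functor $F:\prf\La\to\prf X$ is fully faithful;
\item[2)] for each finitely generated projective module $P,$ in particular for each indecomposable one, $F(P)$ is a vector bundle of rank $\dim_{\kk}P;$
\item[3)] $X$ is a tower of projective bundles, and $\prf X$ has a full exceptional collection.
\end{enumerate}
\end{theorem}

\begin{proof}
We show by induction on $d=\dim_{\kk}\La$ that there are a tower $X$ of dimension $d(d-1)$ and a functor $V:\md\La\to\Vect X$ with property (R). If $d=1,$ take $X=\Spec\kk$ and the identity functor. Let $d>1,$ and let $I$ be a minimal nonzero two-sided ideal of $\La.$ Since $\rd$ is nilpotent, the ideals $\rd I$ and $I\rd$ are strictly smaller than $I,$ so they are zero. Thus $I$ is a simple module over $(\La/\rd)^{\mathrm{op}}\otimes_{\kk}\La/\rd.$ This algebra is a product of copies of $\kk,$ and hence $\dim_{\kk}I=1.$ The algebra $\La/I$ is basic, because its semisimple part is a quotient of $\La/\rd.$ By the induction hypothesis and Proposition \ref{step}, we obtain the functor $V$ on a tower $X$ of dimension $(d-1)(d-2)+2(d-1)=d(d-1).$

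Applying $V$ termwise defines a DG functor from $\prfdg\La$ to the DG category of bounded complexes of vector bundles on $X.$ Let $\mF$ be its composition with the canonical DG functor to $\prfdg X.$ Then 2) follows from (R1), and 3) holds because $X$ is a tower. By (R2) for $M=\La,$ the exact functor $F$ induces bijections
\[
\Hom(P,Q[i])\lto\Hom(F(P),F(Q)[i]),\qquad i\in\ZZ,
\]
when $P=Q=\La.$ In each variable this condition is preserved by shifts, cones, and direct summands, and these operations produce all of $\prf\La$ from $\La.$ So it holds for all $P,Q\in\prf\La,$ which proves 1).
\end{proof}

As in \cite[Cor.~5.8]{O_alg}, Morita equivalence allows one to drop the assumption that the algebra is basic when the field is algebraically closed.

\begin{corollary}
Every nonzero finite dimensional algebra $B$ over an algebraically closed field is the endomorphism algebra of a vector bundle $\cE$ on a tower of projective bundles, with $\Ext^i(\cE,\cE)=0$ for $i>0$ and $\rk\cE\le\dim_{\kk}B.$
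\end{corollary}

\begin{proof}
Write $B\cong\End_{\La}(P),$ where $\La$ is basic and $P$ is a finitely generated projective module having $\La$ as a direct summand. Take $\cE=F(P).$ Since $F$ is fully faithful, $\End(\cE)\cong B$ and the higher self-extensions vanish. Finally, $\rk\cE=\dim_{\kk}\Hom_{\La}(\La,P)\le\dim_{\kk}B.$
\end{proof}

\begin{example}
Let $\La=\kk[x]/(x^2).$ Then $A=\kk,$ $J=I=\kk x,$ and $q'=0.$ In Lemma \ref{geom} we get $\cF\cong\cO\oplus\cO(2)$ on $\PP^1,$ so the tower is the Hirzebruch surface $\mathbb F_2.$ The bundle $V(\La)$ is the nonsplit extension
\[
0\lto\cO\lto\cE\lto\cO(-C)\lto 0,
\]
where $C$ is the $(-2)$-curve. Such extensions are studied in \cite{HP}. The surjection $\La\to\kk$ goes to the morphism $\pi:\cE\to\cO,$ whose image is $\cO(-C).$ So the functor $V$ fails to be exact already in this case.
\end{example}

\end{document}
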